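# Stable tangent bundles on toric varieties: Picard rank three and the finiteness question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hering, Nill and Süß proved that a smooth projective toric variety of dimension 2 or of Picard rank 2 has a stable tangent bundle for some polarisation if and only if it is an iterated blow-up of projective space. They left Picard rank 3 open, and asked whether there are only finitely many such varieties of given dimension $n$ and Picard rank $\rho$. We classify the varieties of Picard rank 3, completely in dimension 3 and up to an explicitly bounded finite set in each higher dimension. We show that the finiteness question has a negative answer whenever $n\ge3$ and $\rho\ge3$. We also prove that finiteness holds for all $n$ and $\rho$ under a lower bound on the normalised anticanonical degree of the polarisation.

## 1. Introduction

Throughout, $X$ is a smooth projective toric variety of dimension $n\ge 2$ and Picard rank $\rho$ over an algebraically closed field of characteristic zero. We call $X$ **stabilisable** if $T_X$ is slope stable with respect to some ample line bundle.

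### Previous results

Hering, Nill and Süß [HNS, Theorem 1.1] proved that, if $n=2$ or $\rho=2$, then $X$ is stabilisable if and only if it is an iterated blow-up of $\mathbb P^n$. The case $\rho=2$ was obtained independently by Dasgupta, Dey and Khan [DDK], after partial results in [BDGP]. Two questions are left open in [HNS].

- **(Q1)** Does the same characterisation hold for $\rho=3$?
- **(Q2)** Are there only finitely many stabilisable $X$ with given $n$ and $\rho$? This is [HNS, Question 1.5]. The answer is yes if $n\le2$ or $\rho\le2$ [HNS, Corollary 1.6].

The other classifications I know of concern Fano varieties with the single polarisation $-K_X$. They are due to Steffens for $n=3$ [Ste], Dasgupta–Dey–Khan for $n=4$ and $\rho\le3$ [DDK], Reynolds for $n=4$ [Rey], and Wuebben for $n=5,6$ [Wue]. Wuebben also constructs stable Fano examples in every dimension $n\ge 4$. Napame and Tipler [NT] study stability under toric fibrations and blow-ups.

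Isolated counterexamples to (Q1) may be implicit in the Fano tables. Those tables cannot decide (Q2), because there are only finitely many smooth toric Fano varieties in each dimension.

### New results

For integers $s,r,b,c\ge1$ put
$$X^{s,r}_{b,c}=\mathbb P_{\mathbb P^s\times\mathbb P^r}\big(\mathcal O(b,0)\oplus\mathcal O(0,c)\big).$$

**Theorem A.** *Let $n\ge3$. The following $n$-folds of Picard rank 3 are stabilisable.*

*(i) The varieties obtained from $\mathbb P^n$ by two successive blow-ups along invariant subvarieties.*

*(ii) The blow-up of $\mathbb P^p\times\mathbb P^q$ along $\Lambda\times\Lambda'$, where $p+q=n$ and $\Lambda\subsetneq\mathbb P^p$, $\Lambda'\subsetneq\mathbb P^q$ are nonempty coordinate subspaces.*

*(iii) The varieties $X^{s,r}_{b,c}$ with $s+r+1=n$ and*
$$\frac{bs}{s+1}<\max\Big\{c,\ \frac{cr}{r+1}+1\Big\},\qquad \frac{cr}{r+1}<\max\Big\{b,\ \frac{bs}{s+1}+1\Big\}.\tag{1}$$

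*If (1) fails, then $X^{s,r}_{b,c}$ is not stabilisable. Let $\mathcal E_n$ be the set of isomorphism classes of stabilisable $n$-folds of Picard rank 3 that are not of type (i), (ii) or (iii).*

*(a) The set $\mathcal E_n$ is finite. Each member has the form $\mathbb P_Y\big(\bigoplus_k\mathcal O(b_kH_1+c_kH_2)\big)$ with $b_k,c_k\ge0$ and $b_k+c_k<8n$. Here $Y$ is a product of two projective spaces or the blow-up of a projective space along a linear subspace, and $H_1,H_2$ are the primitive generators of its nef cone.*

*(b) The only member of $\mathcal E_3$ is $\mathbb P_{\mathbb F_1}(\mathcal O\oplus\mathcal O(E))$, where $E$ is the $(-1)$-curve.*

*(c) For $n\ge36$ we have $|\mathcal E_n|\ge2^{\lfloor\sqrt n/3\rfloor}$.*

In particular, the classification is complete in every dimension for varieties that are not toric projective bundles. It is also complete for threefolds.

**Corollary.** *A smooth projective toric threefold of Picard rank 3 is stabilisable if and only if it is one of the following:*

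- *a two-step toric blow-up of $\mathbb P^3$;*
- *the blow-up of $\mathbb P^1\times\mathbb P^2$ at a point;*
- *$\mathbb P_{\mathbb F_1}(\mathcal O\oplus\mathcal O(E))$;*
- *$X^{1,1}_{b,c}$ with $c\le b<2c$ or $(b,c)=(2,1)$.*

I do not list $\mathcal E_n$ for $n\ge4$. For each of the finitely many candidates in (a), Lemma 1 and formula (4) below reduce stabilisability to explicit polynomial inequalities in two real variables.

The variety $X^{s,r}_{b,c}$ has no birational morphism to $\mathbb P^n$ unless $b=c=1$ (Remark 5). Since (1) holds whenever $b=c$, question (Q1) has infinitely many counterexamples in each dimension $n\ge3$. We also settle (Q2).

**Theorem B.** *For all $n\ge3$ and $\rho\ge3$, the Chern number $(-K_X)^n$ takes infinitely many values on stabilisable $n$-folds of Picard rank $\rho$. Hence (Q2) has a positive answer exactly when $n\le2$ or $\rho\le2$.*

One further hypothesis restores finiteness.

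**Theorem C.** *Fix $n$, $\rho$ and $\varepsilon>0$. Up to isomorphism, only finitely many $X$ of dimension $n$ and Picard rank $\rho$ admit an ample class $L$ such that $T_X$ is $L$-semistable and*
$$-K_X\cdot L^{n-1}\ \ge\ \varepsilon\,(L^n)^{(n-1)/n}.$$

Over $\mathbb C$, this inequality is a lower bound on the total scalar curvature of a unit-volume Kähler metric whose class is proportional to $L$. By Theorem B it cannot be dropped. Semistability cannot be dropped either, since every Hirzebruch surface satisfies the inequality for a polarisation with small fibres.

## 2. A dual form of the stability criterion

We use standard toric geometry as in [CLS]. Isomorphic projective toric varieties have isomorphic fans [Ber, Theorem 4.1].

Let $v_1,\dots,v_{n+\rho}\in N$ be the primitive ray generators, let $D_i$ be the corresponding divisors, and let $M$ be the lattice dual to $N$. For a nef and big real class $L$ put
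$$\deg D=D\cdot L^{n-1},\qquad \mu=\frac1n\sum_i\deg D_i,\qquad w(D)=\frac{\deg D}{\mu}.$$
We call $w_i=w(D_i)$ the *weight* and $\delta_i=1-w_i$ the *defect* of the $i$-th ray. Then
$$\sum w_iv_i=0,\qquad\sum w_i=n,\qquad\sum\delta_i=\rho.\tag{2}$$
If $L$ is ample, $\deg D_i>0$ is the normalised lattice volume of the $i$-th facet of the polytope of $L$. For subspaces $F\subset N_{\mathbb R}$ and $G\subset\operatorname{Pic}(X)_{\mathbb R}$ write
$$w(F)=\sum_{v_i\in F}w_i,\qquad\delta(G)=\sum_{[D_i]\in G}\delta_i.$$

We use two results of [HNS].

- **(F1)** [HNS, Proposition 1.2] For ample $L$, the bundle $T_X$ is $L$-stable if and only if $w(F)<\dim F$ for every proper nonzero subspace $F$. It is semistable if and only if the non-strict inequalities hold.
- **(F2)** [HNS, Example 2.7, Lemma 2.8] The space $\mathbb P^n$ is stabilisable. If $X'\to X$ is a birational morphism and $X$ is stabilisable, then so is $X'$.

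Stability in (F1) amounts to finitely many strict inequalities, which are invariant under scaling $L$. We may therefore use real ample classes. A nontrivial product is never stabilisable, because its tangent bundle splits.

The following lemma is (F1) rewritten by Gale duality.

**Lemma 1.** *For ample $L$, the bundle $T_X$ is $L$-stable if and only if all $\delta_i>0$ and $\delta(G)<\dim G$ for every proper nonzero subspace $G\subset\operatorname{Pic}(X)_{\mathbb R}$.*

*Proof.* The weights are positive with sum $n$. So (F1) is equivalent to
$$\sum_{i\in I}w_i<\operatorname{rk}\{v_i:i\in I\}\quad\text{for all nonempty proper index sets } I.$$
Taking $I=\{i\}$ gives $\delta_i>0$.

Let $J$ be the complement of $I$. The exact sequence $0\to M_{\mathbb R}\to\mathbb R^{n+\rho}\to\operatorname{Pic}(X)_{\mathbb R}\to0$ gives
$$\operatorname{rk}\{[D_j]:j\in J\}=|J|-n+\operatorname{rk}\{v_i:i\in I\}.$$
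Also $\sum_J\delta_j=|J|-n+\sum_Iw_i$. Hence stability is equivalent to $\sum_J\delta_j<\operatorname{rk}\{[D_j]:j\in J\}$ for all nonempty proper $J$. For positive $\delta_j$ with sum $\rho$, this is equivalent to the stated condition on subspaces. ∎

By Batyrev [Bat, Theorems 4.3, 5.7, 6.6], a fan with $\rho=3$ has three or five primitive collections. If it has three, then $X$ is the projectivisation of a sum of line bundles over a smooth projective toric variety of Picard rank 2. We treat the other case first.

## 3. Five primitive collections

**Proposition 2.** *The varieties of types (i) and (ii) are stabilisable.*

*Proof.* Type (i) follows from (F2). For type (ii) we perturb a polystable tangent bundle, in the spirit of [NT].

Write $N_{\mathbb R}=N_1\oplus N_2$ according to the two factors. Let $H,H'$ be the pull-backs to $X$ of the hyperplane classes, and for small $|\tau|$ put
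$$L_\tau=(p+1)H+(1+\tau)(q+1)H'.$$
For $L_\tau$ the exceptional ray has weight zero, and
$$\frac{w(N_1)/p}{w(N_2)/q}=1+\tau.$$

For $L_0$, the rays in $N_1$ have weight $p/(p+1)$ and those in $N_2$ have weight $q/(q+1)$. A proper $d$-dimensional subspace of $N_1$ or $N_2$ contains at most $d$ rays. Hence $w(F)<\dim F$ for every proper nonzero $F$ other than $N_1$ and $N_2$. These strict inequalities persist on a neighbourhood $U$ of $L_0$.

Fix an ample class $A$. Choose $\tau_0>0$ small, and then $\epsilon>0$ small. The segment of ample classes $L_\tau+\epsilon A$, $|\tau|\le\tau_0$, then lies in $U$, and $w(N_1)/p-w(N_2)/q$ changes sign along it. Choose a point of the segment where this difference vanishes.

At that point the exceptional ray has positive weight, and it lies in neither $N_1$ nor $N_2$. So $w(N_1)+w(N_2)<p+q$. It follows that $w(N_1)<p$ and $w(N_2)<q$, and (F1) applies. ∎

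**Proposition 3.** *A stabilisable $X$ with $\rho=3$ and five primitive collections is of type (i) or (ii).*

*Proof.* We recall [Bat, Theorem 6.6]. The ray generators are partitioned into nonempty sets $R_0,\dots,R_4$, and the primitive collections are $R_i\cup R_{i+1}$, with indices modulo 5. Let $p_i=|R_i|$ and let $\sigma_i$ be the sum of the vectors in $R_i$. There are integers $a_v\ge0$ for $v\in R_2\cup R_3$, with $a_v=0$ for some $v\in R_2$, such that the primitive relations are
$$\sigma_0+\sigma_1=\omega+\sigma_3,\quad\sigma_1+\sigma_2=\sigma_4,\quad\sigma_2+\sigma_3=0,\quad\sigma_3+\sigma_4=\sigma_1,\quad\sigma_4+\sigma_0=\omega,$$
where $\omega=\sum a_vv$. These data determine $X$. Put $S=\sum a_v$.

The last three relations form a basis of the linear relations among the ray generators. By (2), the weights of a stabilising class therefore have the following form.

| $v\in$ | $R_0$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ |
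|---|---|---|---|---|---|
| weight | $\eta+\theta$ | $\eta$ | $\zeta-a_v(\eta+\theta)$ | $\zeta-\eta-a_v(\eta+\theta)$ | $\theta$ |

All weights lie in $(0,1)$. In particular, so do $\eta$, $\theta$, $\eta+\theta$ and $\zeta$. The equation $\sum\delta_i=3$ rearranges to
$$\begin{aligned}2(\eta+\theta)={}&(p_0-1)(1-\eta-\theta)+(p_1-1)(1-\eta)+(p_4-1)(1-\theta)\\&+(p_2+p_3)(1-\zeta)+p_3\eta+S(\eta+\theta).\end{aligned}$$
Since $1-\eta>\theta$, we obtain
$$2(\eta+\theta)>(p_1-1)\theta+\eta+S(\eta+\theta).\tag{3}$$
In particular $S\le1$.

*Case $p_1=1$.* Let
$$X'=\mathbb P_{\mathbb P^{p_0+p_4-1}}\Big(\bigoplus_{v\in R_2\cup R_3}\mathcal O(a_v)\Big).$$
Its primitive relations are $\sigma_2+\sigma_3=0$ and $\sigma_4+\sigma_0=\omega$. Star subdivision of the cone spanned by $R_3\cup R_4$ adds the ray $\sigma_1$ and produces exactly the five collections and relations above. So $X$ is a blow-up of $X'$.

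If $S=1$, then $X'$ is the blow-up of $\mathbb P^n$ along a linear subspace, and $X$ is of type (i). If $S=0$, then $X'$ is a product of two projective spaces, and $X$ is of type (ii).

*Case $p_1\ge2$.* Now (3) gives $S=0$. The rays in each $R_i$ then have the same coefficient in every relation, so their divisors have the same class. By Lemma 1, the total defect of each $R_i$ is less than 1.

For $R_1$ this gives $\eta>1/2$. The weights $\zeta-\eta$ on $R_3$ and $\theta$ on $R_4$ are then less than $1/2$, which forces $p_3=p_4=1$. Thus $\sigma_3$ and $\sigma_4$ are ray generators, and
$$\sigma_0+\sigma_1+\sigma_2=0,\qquad\sigma_3=\sigma_0+\sigma_1,\qquad\sigma_4=\sigma_1+\sigma_2.$$
The fan is obtained from the fan of $\mathbb P^n$ with rays $R_0\cup R_1\cup R_2$ by star subdividing the cones on $R_0\cup R_1$ and $R_1\cup R_2$. So $X$ is of type (i). ∎

## 4. Projective bundles

### Set-up

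We use Grothendieck's convention for $\mathbb P$. By [Kle], the base of Picard rank 2 is
$$Y=\mathbb P_{\mathbb P^s}\Big(\bigoplus_{j=0}^r\mathcal O(a_j)\Big),\qquad s,r\ge1,\quad0=a_0\le\dots\le a_r.$$
Put $m=r+s=\dim Y$. The nef cone of $Y$ is spanned by the pulled-back hyperplane class $H_1$ and the tautological class $H_2$. After twisting by a line bundle,
$$X=\mathbb P_Y\Big(\bigoplus_{k=0}^t\mathcal O(M_k)\Big),\qquad M_k=b_kH_1+c_kH_2,\qquad\min_kb_k=\min_kc_k=0,$$
where $t\ge1$ and $n=m+t$.

Let $\xi$ be the tautological class on $X$. The classes $\xi,H_1,H_2$ form a basis of $\operatorname{Pic}X$ and span its nef cone. The invariant prime divisors have classes
$$H_1\ \ (s+1\text{ times}),\qquad H_2-a_jH_1\ \ (0\le j\le r),\qquad Z_k=\xi-M_k\ \ (0\le k\le t).$$

Up to scaling, an ample class is $L=\xi+\lambda H_1+\nu H_2$ with $\lambda,\nu>0$. Put
$$A_k=L-Z_k=B_kH_1+C_kH_2,\qquad B_k=b_k+\lambda,\quad C_k=c_k+\nu.$$
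These classes are ample on $Y$. Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. The Segre class formula for a projective bundle gives
$$L^n=h_m(A_0,\dots,A_t),\qquad\deg H_i=H_i\,h_{m-1}(A_0,\dots,A_t),\qquad\deg Z_k=h_m(A_j:j\ne k),\tag{4}$$
where the right-hand sides are computed on $Y$. We write
$$x=w(H_1),\qquad y=w(H_2),\qquad z_k=w(Z_k).$$

**Lemma 4.** *Suppose that $T_X$ is $L$-stable.*

1. *Either all $a_j=0$, so that $Y=\mathbb P^s\times\mathbb P^r$, or $(a_j)=(0,\dots,0,1)$, so that $Y$ is the blow-up of $\mathbb P^m$ along a linear subspace.*
2. *We have $\frac s{s+1}<x<1$, $\frac12<y<1$ and $0<z_k<1$.*
3. *If $t=1$, then up to order $(M_0,M_1)=(bH_1,cH_2)$ with $b,c\ge0$. If moreover $bc=0$, then $b+c\le1$.*

*Proof.* All weights lie in $(0,1)$. Lemma 1 for the line $\mathbb RH_1$ gives $(s+1)(1-x)<1$. For the plane spanned by $H_1,H_2$ it gives
$$2>(s+1)(1-x)+(r+1)(1-y)+x\sum a_j>2-2x+x\sum a_j.$$
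So $\sum a_j\le1$. If $\sum a_j=0$, the line $\mathbb RH_2$ gives $y>r/(r+1)$. If $\sum a_j=1$, then $y-x$ is a weight, so $y>x$. This proves parts 1 and 2.

Let $t=1$. By our normalisation, $(M_0,M_1)$ is up to order either $(bH_1,cH_2)$ or $(0,bH_1+cH_2)$, with $b,c\ge0$. In the second case $1>|z_0-z_1|=bx+cy\ge(b+c)/2$, so $b+c\le1$. This proves part 3. ∎

**Remark 5.** Every nef and big line bundle on $X$ is $\xi$ plus a nef class, so its top self-intersection is at least $\xi^n=h_m(M_0,\dots,M_t)$. If $\xi^n>1$, there is therefore no birational morphism $X\to\mathbb P^n$. For $X^{s,r}_{b,c}$ we have $\xi^n=b^sc^r$.

### The infinite family

Suppose that $X$ is stabilisable, $t=1$ and $Y=\mathbb P^s\times\mathbb P^r$. Since $X$ is not a product, Lemma 4 shows that $X=X^{s,r}_{b,c}$ with $b,c\ge1$.

**Proposition 6.** *The variety $X^{s,r}_{b,c}$ is stabilisable if and only if (1) holds.*

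*Proof.* *Step 1: all positive weights occur.* Let $w$ be a linear form on $\operatorname{Pic}(X)_{\mathbb R}$ with all $w(D_i)>0$ and $\sum w(D_i)=n$. We show that it is the weight function of an ample class.

We have $\sum w(D_i)v_i=0$. By Minkowski's existence theorem [Sch, §8.2], there is an $n$-dimensional polytope $P=\{u:\langle u,v_i\rangle\ge-d_i\text{ for all }i\}$ in which each $v_i$ defines a facet, of normalised lattice volume $w(D_i)$. (Minkowski's theorem is also used to choose polarisations in [CT].)

Write $\sum d_i[D_i]=\sigma\xi+\lambda H_1+\nu H_2$. The coordinates $\langle u,v_i\rangle+d_i$ identify $P$ with
$$\Big\{(p_0,\dots,p_s,q_0,\dots,q_r,\tau_0,\tau_1)\ge0:\ \tau_0+\tau_1=\sigma,\ \sum p_i=\lambda+b\tau_0,\ \sum q_j=\nu+c\tau_1\Big\}.$$
Since $\dim P=n$, we have $\sigma>0$. Since the faces $\tau_0=0$ and $\tau_1=0$ have dimension $r+s$, we have $\lambda,\nu>0$. So the class is ample, and its weight function is $w$.

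*Step 2: the stability conditions.* Put $\alpha=(s+1)(1-x)$ and $\beta=(r+1)(1-y)$. The only linear constraints on the weights are
$$z_0+z_1=\alpha+\beta-1,\qquad z_1-z_0=bx-cy.$$
Stability therefore implies
$$\alpha<1,\qquad\beta<1,\qquad|bx-cy|<\alpha+\beta-1.\tag{5}$$

Conversely, suppose that $(\alpha,\beta)$ satisfies (5). Then $\alpha,\beta,x,y,z_0,z_1$ all lie in $(0,1)$, and by Step 1 the weights come from an ample class. Each of the four lines spanned by $H_1,H_2,Z_0,Z_1$ has defect less than 1. Any three of these classes are linearly independent, so each plane has defect less than 2. By Lemma 1, $T_X$ is stable.

*Step 3: solving (5).* Let $\mathcal T$ be the open triangle $\alpha<1$, $\beta<1$, $\alpha+\beta>1$. Regard $f=bx-cy$ and $g=\alpha+\beta-1$ as affine functions of $(\alpha,\beta)$. Since $g>0$ on $\mathcal T$, the open sets $\{f<g\}$ and $\{-f<g\}$ cover $\mathcal T$. As $\mathcal T$ is connected, they have a common point in $\mathcal T$ if and only if each of them meets $\mathcal T$.

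Put $b'=bs/(s+1)$ and $c'=cr/(r+1)$. At the vertices $(1,1)$, $(1,0)$, $(0,1)$ the function $f-g$ takes the values
$$b'-c'-1,\qquad b'-c,\qquad b-c'.$$
The third exceeds the first. So $\{f<g\}$ meets $\mathcal T$ if and only if $b'<\max\{c,c'+1\}$. By symmetry, $\{-f<g\}$ meets $\mathcal T$ if and only if $c'<\max\{b,b'+1\}$. ∎

### Bounding the other bundles

**Proposition 7.** *Suppose that $T_X$ is $L$-stable, and that $t\ge2$ or $Y$ is not a product. Then $b_k+c_k<8n$ for all $k$.*

*Proof.* Put $V=w(L)=L^n/\mu$. Since $L=Z_k+A_k$,
$$V-1<w(A_k)=B_kx+C_ky<V.\tag{6}$$
As $x,y>1/2$, this gives $b_k+c_k<2V$. We may assume $V>1$. Put $\kappa=V/(V-1)$ and let $\mathrm e=\exp(1)$. We claim that, after renumbering the summands,
$$L^n\le\mathrm e\,(1+\kappa+\dots+\kappa^m)\deg Z_1.\tag{7}$$

Assume (7). Dividing by $\mu$ and using $z_1<1$ gives $V<\mathrm e\,(V-1)(\kappa^{m+1}-1)$. Hence
$$1+\frac1{\mathrm e}<\kappa^{m+1}\le\exp\frac n{V-1}.$$
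Since $\log(1+1/\mathrm e)>0.31$, we get $2V<2+6.6n<8n$, as required. It remains to prove (7).

*Case $t\ge2$.* The classes $A_k$ lie in a two-dimensional pointed cone. So we can number them so that $A_1=\alpha A_0+\beta A_2$ with $\alpha,\beta\ge0$. Applying $w$ and using (6) gives $\alpha+\beta<\kappa$.

All monomials of degree $m$ in the $A_j$ are positive. If $Q$ is a monomial of degree $l$ in $A_0,A_2$, then $Q\,h_{m-l}(A_j:j\ne1)$ is a subsum of $h_m(A_j:j\ne1)=\deg Z_1$. Therefore
$$L^n=\sum_{l=0}^mA_1^l\,h_{m-l}(A_j:j\ne1)\le\sum_{l=0}^m(\alpha+\beta)^l\deg Z_1,$$
which implies (7).

*Case $t=1$ and $Y$ not a product.* By Lemma 4, $(a_j)=(0,\dots,0,1)$. So $H_1^jH_2^{m-j}$ equals 1 for $j\le s$ and 0 for $j>s$. Put $\theta_k=B_k/C_k$, numbered so that $\theta_0\le\theta_1$, and put
$$p=\frac{\theta_1}{1+\theta_1},\qquad q_*=1+\frac1s,\qquad g(q)=\frac{B_1+C_1q}{B_0+C_0q}.$$
The function $g$ is non-increasing for $q>0$. By Lemma 4 we have $y/x<q_*$, so (6) gives $g(q_*)\le g(y/x)<\kappa$. Moreover,
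$$\frac{g(1)}{g(q_*)}=\frac{(\theta_1+1)(\theta_0+q_*)}{(\theta_1+q_*)(\theta_0+1)}\le\frac{q_*(\theta_1+1)}{\theta_1+q_*}\le1+\frac ps.$$

Let $I_i=A_0^{m-i}A_1^i$. By (4), $L^n=\sum_{i=0}^mI_i$ and $I_0=\deg Z_1$. For $0\le i<m$ let
$$\gamma_i=A_0^{m-1-i}A_1^i,\qquad q_i=\frac{H_2\cdot\gamma_i}{H_1\cdot\gamma_i}.$$
Then $I_{i+1}/I_i=g(q_i)$. Let $e_j$ be the elementary symmetric functions of the list consisting of $m-1-i$ copies of $\theta_0$ and $i$ copies of $\theta_1$. The intersection numbers above give
$$q_i=1+\frac{e_s}{e_0+\dots+e_{s-1}}>1.$$

Call $i$ *bad* if $q_i<q_*$. Then $I_{i+1}/I_i\le\kappa(1+p/s)$ if $i$ is bad, and $I_{i+1}/I_i\le\kappa$ otherwise.

If $i$ is bad, then $se_s<e_0+\dots+e_{s-1}$, so $e_j<e_{j-1}$ for some $1\le j\le s$. Any $j-1$ entries of the list omit at least $i-j+1$ copies of $\theta_1$. Hence $je_j\ge(i-j+1)\theta_1e_{j-1}$. It follows that $(i-j+1)\theta_1<j$, that is, $i+1<j/p\le s/p$.

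So there are fewer than $s/p$ bad indices, and
$$I_l\le(1+p/s)^{s/p}\kappa^lI_0\le\mathrm e\,\kappa^lI_0\qquad(0\le l\le m).$$
Summing over $l$ gives (7). ∎

Propositions 2, 3, 6 and 7, together with Lemma 4, prove all of Theorem A except (b) and (c).

## 5. The exceptional set

### Proof of Theorem A(b) and the Corollary

Let $X\in\mathcal E_3$. Then $r=s=t=1$. By Lemma 4 and Proposition 6, we have $Y=\mathbb F_1$ and $(M_0,M_1)=(bH_1,cH_2)$, where $b,c\ge0$ and $(b,c)\ne(2,0),(0,2)$.

On $\mathbb F_1$ we have $H_1^2=0$, $H_1H_2=H_2^2=1$ and $E=H_2-H_1$. Formula (4) gives
$$\deg H_1=2\nu+c,\qquad\deg E=2\lambda+b,$$
$$\deg Z_0=(\nu+c)(2\lambda+\nu+c),\qquad\deg Z_1=\nu(2\lambda+2b+\nu).$$
Also $3\mu=3\deg H_1+2\deg E+\deg Z_0+\deg Z_1$. The necessary condition $x>1/2$ therefore yields
$$0>2\deg E+\deg Z_0+\deg Z_1-3\deg H_1>2\nu^2+2(b+c-3)\nu+c^2-3c+2b.\tag{8}$$

We go through the possible pairs $(b,c)$.

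- If $b+c\ge3$, then $c^2-3c+2b\ge(c-2)(c-3)\ge0$, contradicting (8).
- If $(b,c)=(1,0)$, the right side of (8) is $2(\nu-1)^2$, again a contradiction.
- If $(b,c)=(0,0)$, then $X$ is a product.
- If $(b,c)=(0,1)$, then $X=\mathbb F_1\times_{\mathbb P^2}\mathrm{Bl}_{\mathrm{pt}}\mathbb P^3$. This is the blow-up of $\mathrm{Bl}_{\mathrm{pt}}\mathbb P^3$ along a fibre over $\mathbb P^2$, so it is of type (i).

Only $(b,c)=(1,1)$ remains, and then $X=\mathbb P_{\mathbb F_1}(\mathcal O\oplus\mathcal O(E))$.

We check that this variety is stabilisable. At $(\lambda,\nu)=(0,\tfrac12)$ we have $\mu=23/6$. The lines spanned by $H_1,H_2,E,Z_0,Z_1$ have defects
$$\tfrac{44}{46},\quad\tfrac{10}{46},\quad\tfrac{34}{46},\quad\tfrac{19}{46},\quad\tfrac{31}{46}.$$
Only two planes contain three of these lines. They are spanned by $H_1,H_2,E$ and by $E,Z_0,Z_1$, and they have defects $88/46$ and $84/46$. So all inequalities in Lemma 1 hold strictly, and they continue to hold for small $\lambda>0$.

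This variety is not of type (i), by Remark 5, since $\xi^3=2$. It is not of type (ii), since it has three primitive collections rather than five. It is not of type (iii), since its invariant prime divisors lie in five classes rather than four. This proves (b).

For the Corollary, take $r=s=1$ and $b\ge c$ in (1), which becomes $b<\max\{2c,c+2\}$. The two threefolds of type (ii) are the blow-ups of $\mathbb P^1\times\mathbb P^2$ at a point and along $\{\mathrm{pt}\}\times\text{line}$. The second is also the blow-up of $\mathbb P^3$ along a line and a point not on it. ∎

### Proof of Theorem A(c)

**Lemma 8.** *Let $Y=\mathbb P^s\times\mathbb P^s$ and $M_k=b_kH_1+(d-b_k)H_2$, where $d\ge1$ and $(t+1)d\le2s$. Suppose that the multiset $\{b_0,\dots,b_t\}$ lies in $[0,d]$, contains $0$, and is invariant under $b\mapsto d-b$. Then $X$ is stabilisable.*

*Proof.* Take $\nu=\lambda$. By symmetry $x=y$, so all $z_k$ have a common value $z$.

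The polytope of $L$ projects onto the simplex $\Delta=\{\tau_k\ge0,\ \sum\tau_k=1\}$. The fibre over $\tau$ is a product of two standard $s$-simplices, dilated by $f=\lambda+\sum b_k\tau_k$ and $g=D-f$, where $D=d+2\lambda$. Up to a common positive factor,
$$x+y=sD\int_\Delta(fg)^{s-1},\qquad z_k=\int_{\Delta\cap\{\tau_k=0\}}(fg)^s,$$
with Lebesgue measures in which the lattices have covolume one.

The function $fg$ attains its maximum $D^2/4$ at the barycentre of $\Delta$, and it is non-increasing along rays from the barycentre. Decomposing $\Delta$ into pyramids over its facets gives
$$\int_\Delta(fg)^s\ge\frac1{t(t+1)}\sum_k\int_{\Delta\cap\{\tau_k=0\}}(fg)^s.$$
Together with $(fg)^{s-1}\ge4(fg)^s/D^2$, this gives $z/x\le Dt/(2s)$. So for small $\lambda$,
$$\frac zx<R:=\frac{t(s+1)}{(t+1)s}.$$
By (4), $z/x\to\infty$ as $\lambda\to\infty$. We can therefore make $z/x$ less than $R$ and arbitrarily close to it.

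We have $2(s+1)x+(t+1)z=2s+t$, and the ratio $R$ corresponds to $x=s/(s+1)$, $z=t/(t+1)$. So we obtain
$$\delta(\mathbb RH_1)=\delta(\mathbb RH_2)=1-\epsilon,\qquad1-z=\frac{1+2\epsilon}{t+1}$$
for an arbitrarily small $\epsilon>0$. In particular, any $t$ of the $Z_k$ have total defect less than 1.

A line containing some $Z_k$ contains neither $H_i$ and does not contain all the $Z_k$. So all lines have defect less than 1. The plane containing both $H_i$ contains no $Z_k$. A plane containing exactly one $H_i$ does not contain all the $Z_k$, because their differences span $\mathbb R(H_1-H_2)$. A plane containing neither $H_i$ has defect at most $1+2\epsilon$. So all planes have defect less than 2, and Lemma 1 applies. ∎

Given $n\ge36$, put $l=\lfloor\sqrt n/3\rfloor\ge2$ and $d=2l$. Choose $t\in\{2l+1,2l+2\}$ of the same parity as $n$, and put $s=(n-t)/2$. Then
$$(t+1)d+t\le4l^2+8l+2\le9l^2\le n,$$
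so $(t+1)d\le2s$.

For integers $0\le\beta_1\le\dots\le\beta_l\le l$, take the multiset consisting of $0$, $d$, the $\beta_i$ and the $d-\beta_i$, with one further entry $l$ if $t$ is even. Lemma 8 gives $\binom{2l}l\ge2^l$ stabilisable varieties. They are pairwise non-isomorphic, because the multiset can be read from the coefficients of the primitive relations.

None is of type (i), since $\xi^n\ge d^{2s}>1$. None is of type (ii), since each has three primitive collections. None is of type (iii), since none has a primitive collection with two elements. ∎

## 6. The finiteness question

### Proof of Theorem B

Let $X_b=X^{1,n-2}_{b,b}$. It is stabilisable for every $b\ge1$ by Proposition 6.

We have $-K_{X_b}=-K_Y+Z_0+Z_1$, with $-K_Y=2H_1+(n-1)H_2$. Since $Z_0Z_1=0$, we also have $(Z_0+Z_1)^2=(Z_1-Z_0)^2=b^2(H_1-H_2)^2$. Pushing forward to $Y$ gives
$$(-K_{X_b})^n=2\sum_{0\le 2i\le n-1}\binom n{2i+1}b^{2i}\,(H_1-H_2)^{2i}(-K_Y)^{n-1-2i}.$$
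The coefficient of $b^2$ is $-8\binom n3(n-1)^{n-4}\ne0$. So this polynomial in $b$ takes infinitely many values. For $n=3$ it is $48-4b^2$.

Now blow up torus-fixed points $\rho-3$ times. The result has Picard rank $\rho$ and is stabilisable by (F2). Each blow-up lowers $(-K)^n$ by the constant $(n-1)^n$. The cases $n\le2$ and $\rho\le2$ are [HNS, Corollary 1.6]. ∎

### Proof of Theorem C

Scale $L$ so that $L^n=1$. Then $\mu\ge\varepsilon/n$, and the polytope $P$ of $L$ has volume $1/n!$. Translate $P$ so that its centroid is $0$. For $v\in N_{\mathbb R}$ put
$$h(v)=-\min_{u\in P}\langle u,v\rangle,\qquad\|v\|=h(v)+h(-v).$$
The norm $\|v\|$ is the width of $P$ with respect to $v$, and $h$ is linear on each cone of the fan. The classical inclusion $-P\subset nP$ for a convex body with centroid $0$ gives
$$\|v\|/(n+1)\le h(v)\le\|v\|.$$

*Step 1: $h$ is uniformly comparable to a fixed norm.* The rays of weight less than $1/(n+\rho)$ have total weight less than 1. The remaining rays have total weight greater than $n-1$, so by semistability they span $N_{\mathbb R}$.

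The polytope $P$ contains a pyramid of height $\|v_i\|$ over its $i$-th facet. Hence $\|v_i\|\deg D_i\le L^n=1$. So there are $n$ linearly independent ray generators of norm at most
$$R=n(n+\rho)/\varepsilon.$$
The closed parallelepiped spanned by $n$ independent lattice vectors contains a lattice basis. Thus $N$ has a basis $f_1,\dots,f_n$ with $\|f_j\|\le nR$. Use it to identify $N$ with $\mathbb Z^n$, and let $|\cdot|$ be the maximum norm. Then $\|v\|\le n^2R\,|v|$.

For the reverse inequality, let $v=\sum\alpha_jf_j$. Consider the linear map $M_{\mathbb R}\to\mathbb R^n$ with coordinates $f_1,\dots,f_{j-1},v,f_{j+1},\dots,f_n$. Its determinant is $\alpha_j$, and it maps $P$ into a box of volume at most $(nR)^{n-1}\|v\|$. Hence $|\alpha_j|\le n!\,(nR)^{n-1}\|v\|$.

So there are constants $c,C>0$, depending only on $n,\rho,\varepsilon$, such that
$$c\,|v|\le h(v)\le C\,|v|\qquad\text{for all }v\in\mathbb R^n.\tag{9}$$

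*Step 2: a cone with a long generator is small.* Let $B=[-1,1]^n$ and let $\sigma$ be a maximal cone. Its generators form a lattice basis, and $h$ is linear on $\sigma$. By (9),
$$\operatorname{vol}(\sigma\cap B)\le\operatorname{vol}\big(\sigma\cap\{h\le C\}\big)=\frac{C^n}{n!\prod_{v_i\in\sigma}h(v_i)}\le\frac{(C/c)^n}{n!\,\max_{v_i\in\sigma}|v_i|}.\tag{10}$$

*Step 3: compactness.* Suppose that the theorem fails. We obtain an infinite sequence of distinct complete fans in $\mathbb Z^n$, each with $n+\rho$ rays and each satisfying (10). Label the rays, and pass to a subsequence in which the sets of labels that span cones are fixed. Passing to a further subsequence, each $v_i$ is either constant or satisfies $|v_i|\to\infty$.

Let $U$ be the union of the maximal cones all of whose generators are constant. It is closed, invariant under positive scaling, and the same for every fan in the sequence. The other maximal cones cover $B\setminus U$. Their number is fixed, and by (10) their volumes inside $B$ tend to zero. So $\operatorname{vol}(B\setminus U)=0$, and hence $U=\mathbb R^n$.

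Every maximal cone therefore has constant generators. The fans in the subsequence are then all equal, which is a contradiction. ∎

## References

- **[Bat]** V. V. Batyrev, *On the classification of smooth projective toric varieties*, Tôhoku Math. J. 43 (1991), 569–585.
- **[Ber]** F. Berchtold, *Lifting of morphisms to quotient presentations*, Manuscripta Math. 110 (2003).
- **[BDGP]** I. Biswas, A. Dey, O. Genç, M. Poddar, *On stability of tangent bundle of toric varieties*, arXiv:1808.08701.
- **[CLS]** D. Cox, J. Little, H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.
- **[CT]** A. Clarke, C. Tipler, *Equivariant stable sheaves and toric GIT*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).
- **[DDK]** J. Dasgupta, A. Dey, B. Khan, *Stability of equivariant vector bundles over toric varieties*, Doc. Math. 25 (2020); arXiv:1910.13964.
- **[HNS]** M. Hering, B. Nill, H. Süß, *Stability of tangent bundles on smooth toric Picard-rank-2 varieties and surfaces*, in Facets of Algebraic Geometry, Vol. II, Cambridge University Press, 2022; arXiv:1910.08848. Numbering follows the arXiv version.
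- **[Kle]** P. Kleinschmidt, *A classification of toric varieties with few generators*, Aequationes Math. 35 (1988), 254–266.
- **[NT]** A. Napame, C. Tipler, *Toric sheaves, stability and fibrations*, J. Pure Appl. Algebra 228 (2024).
- **[Rey]** W. Reynolds, *On slope stability of tangent sheaves on smooth toric Fano varieties*, Ph.D. thesis, 2023 (results as reported in [Wue]).
- **[Sch]** R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
- **[Ste]** A. Steffens, *On the stability of the tangent bundle of Fano manifolds*, Math. Ann. 304 (1996), 635–643.
- **[Wue]** B. J. Wuebben, *Slope stability of tangent bundles of smooth toric Fano varieties*, arXiv:2608.20411.
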